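# Stem cell lineage survival under selection in the stochastic conveyor belt

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic conveyor belt model of tissue renewal, divisions at rate $k_d$ push cells out of a niche, while rearrangements at rate $k_r$ let them return. A mean-field argument predicts that, among equivalent cells, the chance of founding the surviving lineage is Gaussian in the starting position. Here we derive this probability from the cell-level process and extend it to cells that are not equivalent. Without selection we obtain it exactly, for all rates and for layered tissues of any shape. For a mutant with division advantage $s$ in a column of cells, we prove a single formula whose relative error vanishes at large $k_r/k_d$, uniformly over all $s>0$. Weak selection of either sign follows Kimura's law with effective size $\sqrt{\pi k_r/k_d}$, with a quantitative error bound. Stronger selection deforms the Gaussian, eventually into a step at distance $2\sqrt{(1+s)k_r/k_d}$ from the base. The number of functional stem cells therefore depends on the clone used to measure it.

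---

Stem cells in renewing epithelia replace one another until a single lineage remains [1], and their chances depend on where they sit [2]. Corominas-Murtra *et al.* [3] explained this bias with the stochastic conveyor belt (SCB). Their main result is that a cell starting $n$ positions above the base takes over with probability

$$p_n\propto \exp\{-k_dn^2/2k_r\}.\tag{1}$$

The model was later used to explain the different stem cell numbers of the small and large intestine [4]. However, Eq. (1) was derived from a continuum mean-field equation, by assuming that survival is proportional to mean lineage density. It also requires all cells to divide at the same rate. Non-neutral competition, which governs oncogenic clones in the crypt [5], was left open in Ref. [3].

Several neighbouring problems are understood. Without rearrangements the SCB is the linear process of Nowak, Michor and Iwasa [6], in which the basal cell wins whatever its fitness. Neutral pushing dynamics has been solved in open channels [7], and mutant takeover has been simulated in mechanical crypt models [8]. For replacement dynamics on graphs, there are expansions to first order in $s$ [9], approximations by Kimura's formula [10, 11], and rigorous diffusion limits under weak selection [12]. Closest to our question are studies of bacteria carried by flow in the gut [13, 14]. In particular, Alexandre, Loverdo and Bitbol [14] obtain a nonlinear equation for the fixation profile. They assume that mutant lineages are independent, leave their environment unchanged, and fix once they escape early loss.

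None of these assumptions is automatic in the SCB. Cells exclude each other, one division displaces every cell above it, and a fitter clone strengthens the flow that expels it. Does such a clone still fix once established? How large must an advantage be to overcome drift? Does the Gaussian survive selection?

In this paper we answer these questions for the discrete process, with no closure or independence assumption. We state the results and their consequences first, and prove them in the appendix.

## Dynamics of competing lineages

Consider a column of cells at positions $n=0,\dots,N-1$. Wild-type cells divide at rate $k_d$, and mutants at rate $(1+s)k_d$, with $s>-1$. A daughter is inserted just above its mother. All higher cells move up by one, and the cell pushed beyond $N-1$ is lost. Each adjacent pair exchanges positions at rate $k_r$. (This is the normalization in which Eq. (1) is recovered. The continuum equation of Ref. [3] is written with diffusion coefficient $k_r/2$.)

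Set $\eta_n=1$ if cell $n$ is mutant, and $\eta_n=0$ otherwise. Let $\phi_s(\eta)$ be the probability that mutants eventually fill the column. We write $P_n(s)$ for its value with a single mutant at $n$, and $p_n=P_n(0)$. Define

$$\ell=\sqrt{k_r/k_d},\qquad x_n=\frac{n+1/2}{\ell},\qquad N_e=\sqrt\pi\,\ell .\tag{2}$$

All asymptotic statements concern large $\ell$ and hold uniformly over $N\ge\ell\log\ell$.

### Neutral lineages

**Result 1.** *For all $N$ and all positive rates,*

$$p_n=p_0\prod_{j=1}^n\frac{k_r}{k_r+jk_d},\qquad \sum_np_n=1.\tag{3}$$

*More generally, consider a layered tissue as defined in appendix section 1B. Let $E_j$ be the total exchange rate between rows $j-1$ and $j$, and $J_j$ the total division rate below row $j$. Each cell of row $n$ then wins with probability*

$$p_n=p_0\prod_{j=1}^n\frac{E_j}{E_j+J_j}.\tag{4}$$

This applies the known principle that neutral fixation probabilities are reproductive values [15]. Equation (1) follows at large $\ell$, but can be far off otherwise. At the value $k_r/k_d=1$ estimated for crypts in Ref. [3], Eq. (3) gives $p_n\propto1/(n+1)!$, so that $p_4/p_0$ is about 25 times its Gaussian value.

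### Weakly selected lineages

Write $\Psi_\theta(z)=(1-e^{-\theta z})/(1-e^{-\theta})$ for Kimura's function, with $\Psi_0(z)=z$. Put

$$M=\sum_np_n\eta_n,\qquad W=\frac1\ell\sum_n\Big(1-\frac1\ell\Big)^n\eta_n,\qquad \delta=|s|+\frac{\log\ell}{\ell}.$$

**Result 2.** *There are absolute constants $\delta_0,C,C'>0$ such that, for $\ell\geq3$, $\delta\le\delta_0$ and every configuration $\eta$,*

$$\Psi_{\theta_-}\big(M-C|s|W\big)\le\phi_s(\eta)\le\Psi_{\theta_+}\big(M+C|s|W\big),\qquad \theta_\pm=(s\pm C'|s|\delta)N_e.\tag{5}$$

*In particular, for any fixed $X$, all $n\le X\ell$ and small enough $\delta$,*

$$P_n(s)=p_n\,\frac{sN_e}{1-e^{-sN_e}}\times\begin{cases}1+O(\delta),&s>0,\\ \exp\{O(\delta+\delta|s|N_e)\},&s<0.\end{cases}\tag{6}$$

No bound is imposed on $sN_e$, so the result reaches beyond the diffusion regime. For example, it gives the leading exponent of the exponentially small fixation probability of a deleterious mutant with $1/\ell\ll|s|\ll1$.

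### Lineages with an arbitrary advantage

**Result 3.** *For each $s>0$, the problem*

$$u''+xu'+(1+s)\,u(1-u)=0\quad(x\ge0),\qquad u'(0)=0,\tag{7}$$

*has exactly one solution $u_s$ with $0<u_s<1$ and $u_s=O(e^{-x^2/4})$. As $\ell\to\infty$,*

$$\phi_s(\eta)=1-\prod_n\big(1-u_s(x_n)\big)^{\eta_n}+o(1),\tag{8}$$

*uniformly over configurations with a bounded number of mutants and over $s$ in compact subsets of $(0,\infty)$.*

Equation (7) has the form expected from a branching approximation such as that of Ref. [14]. Result 3 shows that it gives the probability of complete takeover in the interacting system. Joining the two regimes yields our main formula.

**Result 4.** *For any fixed $X$, as $\ell\to\infty$,*

$$\boxed{\,P_n(s)=\big(1+o(1)\big)\,\frac{u_s(x_n)}{1-\exp\{-s\sqrt{\pi k_r/k_d}\}}\,}\tag{9}$$

*uniformly over $n\le X\ell$ and over all $s\in(0,\infty)$.*

Equation (1) is the endpoint $s\to0$ of Eq. (9).

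## Functional stem cell numbers under selection

The survival profile changes shape with the advantage. We show in the appendix that

$$\begin{aligned}
&u_s(x)=\sqrt2\,s\,e^{-x^2/2}+O(s^2e^{-x})&&(s\to0),\\
&u_s(x)\sim a_s\,x^{s}e^{-x^2/2},\quad a_s>0&&(x\to\infty),\\
&u_s(\xi\sqrt{1+s})\to1\ \text{ if }\xi<2,\quad\to0\ \text{ if }\xi>2&&(s\to\infty).
\end{aligned}\tag{10}$$

A small advantage only rescales the Gaussian, while a finite one changes its tail. A large one creates a zone inside which takeover is almost certain and outside which it is almost impossible. At the edge of this zone, the flow speed $k_dn$ equals the Fisher speed $2\sqrt{(1+s)k_dk_r}$ of the clone.

To count functional stem cells without choosing a cutoff, we use

$$N_s=\Big(\sum_nP_n\Big)^2\Big/\sum_nP_n^2 ,$$

which equals $m$ when $m$ cells have equal chances and the others have none. For small $s\ge0$ we find $N_s=N_e(1+O(\delta))$. For fixed $s>0$,

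$$\lim_{\ell\to\infty}\frac{N_s}{\ell}=\frac{1+s}{s}\int_0^\infty u_s\,dx\ \sim\ \begin{cases}\sqrt\pi,&s\to0,\\ 2\sqrt{1+s},&s\to\infty.\end{cases}\tag{11}$$

Moreover, $\sum_nP_n\sim N_s\,s/(1+s)$, the analogue of a sum rule in Ref. [14]. The column thus fixes beneficial mutations as a well-mixed pool of $N_s$ cells would. The size of that pool depends on the mutation, and grows without bound with its advantage.

## Discussion

The Gaussian law of Ref. [3] is the fast-rearrangement, weak-selection limit of a larger family of survival profiles. Rearrangements also remove the protection against fitter clones offered by a strict conveyor belt [6]. Selection becomes effective once $|s|$ exceeds about $\sqrt{k_d/\pi k_r}$, and a strongly advantageous clone can win from rows where neutral clones almost never do. Comparing neutral and oncogenic tracing as a function of starting row would test this prediction.

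Results 2–4 are limited to a single column and to large $k_r/k_d$. We have not optimized their constants, and claim no numerical accuracy for them at $k_r/k_d\approx1$. Result 1 holds for all rates, as does the fact that $P_n(s)$ is nondecreasing in $s$ and nonincreasing in $n$. For a fixed disadvantage we prove $P_n(s)\le e^{-c(s)\ell}$ with $c(s)>0$, but do not determine the exact exponent. That exponent, and selection in tissues several cells wide, remain open.

## Materials and Methods

The work is analytical and uses no simulations or new data. All proofs are in the appendix.

# Appendix

## 1. Cell-level dynamics

### A. Generator

We measure time in units of $1/k_d$ and set $r=1+s$. Let $\Delta_if$ be the change in $f(\eta)$ when cell $i$ divides, and $\Delta_{n,n+1}f$ its change under an exchange. The generator is $L=L_0+sL_1$, where

$$L_0f=\ell^2\sum_n\Delta_{n,n+1}f+\sum_i\Delta_if,\qquad L_1f=\sum_i\eta_i\Delta_if .$$

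Let $\Gamma_s(f)=L(f^2)-2fLf$ be the sum of the squared jumps of $f$, weighted by their rates, and put $\Gamma=\Gamma_0$.

Any $N-1$ consecutive divisions of the basal cell make the column monoclonal. The chain is therefore absorbed at $\eta\equiv0$ or $\eta\equiv1$ almost surely. By optional stopping, a function $f$ equal to $0$ and $1$ at these two states satisfies $\phi_s\le f$ if $Lf\le0$, and $\phi_s\ge f$ if $Lf\ge0$.

For a linear function $\langle v,\eta\rangle=\sum_nv_n\eta_n$, with the convention $v_N=0$, summation by parts gives

$$\Delta_i\langle v,\eta\rangle=\sum_{n>i}(v_n-v_{n+1})(\eta_i-\eta_n)\tag{S1}$$

and

$$L_0\langle v,\eta\rangle=\langle Av,\eta\rangle,\qquad (Av)_n=j_{n+1}-j_n.\tag{S2}$$

Here $j_n=(\ell^2+n)v_n-\ell^2v_{n-1}$ for $0<n<N$, and $j_0=j_N=0$.

### B. Exact neutral law

For the weights (3), every $j_n$ vanishes. Hence $L_0M=0$ and $\phi_0=M$.

In a *layered tissue*, row $n$ has $m_n$ sites. Cells of rows $n-1$ and $n$ are exchanged at total rate $E_n>0$, and rearrangements within a row are arbitrary. A division adds a cell to its row, passes one cell upward across each higher interface, and sheds one from the top. In each event, the mother and every cell leaving a row are uniformly distributed in their rows, independently of labels. A departing daughter is counted at her mother's site. We assume that the tissue becomes monoclonal almost surely.

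Let $f_n$ be the labelled fraction of row $n$. A division has no mean effect on its own row, so

$$L_0(m_nf_n)=(E_n+J_n)(f_{n-1}-f_n)+E_{n+1}(f_{n+1}-f_n),$$

with terms for missing rows omitted. Therefore

$$L_0\sum_np_nm_nf_n=\sum_{n\ge1}(f_{n-1}-f_n)\big[(E_n+J_n)p_n-E_np_{n-1}\big].$$

This vanishes for the weights (4). Normalizing by $\sum m_np_n=1$ and applying optional stopping proves Result 1.

### C. Monotonicity

Let $S_j=\sum_{n<j}\eta_n$, and write $\eta\succeq\eta'$ if $S_j(\eta)\ge S_j(\eta')$ for all $j$. We claim that

$$\eta\succeq\eta',\quad s\ge s'\quad\Longrightarrow\quad\phi_s(\eta)\ge\phi_{s'}(\eta').\tag{S3}$$

For exchanges we use the usual coupling of adjacent transpositions [16]. Each pair $(n,n+1)$ has two clocks of rate $\ell^2$, which sort its mutants downward and upward respectively. They replace $S_{n+1}$ by $\min(S_n+1,S_{n+2})$ and by $\max(S_n,S_{n+2}-1)$. Both maps preserve the order.

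For divisions we attach clocks to ranks instead of positions. Division of the $k$th mutant from the base, if there is one, acts as

$$S_j\mapsto\max\big(S_j,\ (S_{j-1}+1)\mathbf 1\{S_{j-1}\ge k\}\big).$$

This map preserves the order and never lowers $S$. By symmetry between the types, division of the $k$th wild-type cell also preserves the order.

Run both processes with the same clocks, and give the upper one additional mutant clocks of rate $s-s'$. The order persists, and $\eta\equiv1$ is maximal. This proves (S3).

### D. Gaussian limit

From now on $\ell$ is large and $N\ge\ell\log\ell$. A function is called *rapid* if, for every $a$, it is bounded by $C_ae^{-a|x|}$ uniformly in $N$ and in large $\ell$. The symbol $\rho_n$ stands for any quantity rapid in $x_n$.

Since $x_{N-1}\ge\log\ell-1$, any power of $\ell$ can be absorbed into $\rho_{N-1}$. This disposes of top-boundary terms whenever the coefficients are rapid.

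The inequalities $0\le y-\log(1+y)\le y^2/2$ give

$$\log(p_0/p_n)=\sum_{j\le n}\log(1+j/\ell^2)=x_n^2/2+O\big((1+x_n^3)/\ell\big).$$

The same sum is at least $c\min(x_n^2,\ell x_n)-C$, because $\log(1+y)\ge\frac12\min(y,1)$. Hence $p_n/p_0=e^{-x_n^2/2}+\rho_n/\ell$.

Put $q_n=p_n-p_{n+1}$, which equals $(n+1)p_{n+1}/\ell^2$ for $n<N-1$. After normalization,

$$\ell p_n=\gamma(x_n)+\rho_n/\ell,\qquad \ell^2q_n=x_n\gamma(x_n)+\rho_n/\ell,\qquad\gamma(x)=\sqrt{2/\pi}\,e^{-x^2/2}.\tag{S4}$$

## 2. Survival under weak selection

If the drift of $M$ were always $sN_e/2$ times its variance rate, $\Psi_{sN_e}(M)$ would be nearly harmonic. This proportionality fails for individual configurations. We restore it by adding a corrector to $M$, in the spirit of the perturbed test function method [17]. A second term then gives the remaining error a definite sign. Constants in this section are absolute, and $\varepsilon=(\log\ell)/\ell$.

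### A. A scale for the errors

Let $\omega=1-1/\ell$, with $w_n=\omega^n/\ell$ for $n<N$ and $w_N=0$. Set $d_n=w_n-w_{n+1}$ and $h_n=w_n+nd_n$. Then $h_n=(1+n/\ell)w_n$, except that $h_{N-1}=Nw_{N-1}$. Define

$$W=\langle w,\eta\rangle,\quad\bar W=\langle w,1-\eta\rangle,\quad U=\langle h,\eta\rangle,\quad\bar U=\langle h,1-\eta\rangle,\quad H=\min(U,\bar U).$$

The sum $W+\bar W$ is a constant in $[\frac12,1]$.

Write $\chi_{mn}=(\eta_m-\eta_n)^2$. This is at most $\eta_m+\eta_n$, and also at most $(1-\eta_m)+(1-\eta_n)$. Since $w_n\ge e^{-2x_n}/\ell$, it follows that

$$\ell^{-2}\sum_{m<n}|\rho_n|\chi_{mn}+\ell^{-1}\sum_n|\rho_n|\chi_{n,n+1}\le C\min(W,\bar W)\le CH.\tag{S5}$$

### B. Drift and variance terms

For a kernel $\kappa(x,y)$, put $Q[\kappa]=\ell^{-2}\sum_{m<n}\kappa(x_m,x_n)\chi_{mn}$. By (S1), $LM=sD$, where

$$D=\sum_{m<n}q_n\eta_m(1-\eta_n)=\frac12\sum_{m<n}q_n\chi_{mn}+D_1,\qquad D_1=\frac12\sum_n(p_{n+1}-nq_n)\eta_n .$$

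Next square (S1), use $2(\eta_i-\eta_m)(\eta_i-\eta_n)=\chi_{im}+\chi_{in}-\chi_{mn}$, and sum over $i$. Adding the exchanges gives

$$\Gamma(M)=\sum_{m<n}q_n(p_{m+1}-mq_m)\chi_{mn}+\ell^2\sum_nq_n^2\chi_{n,n+1}.$$

By (S4) and (S5),

$$\frac{N_e}2\Gamma(M)-D=Q[\zeta]+\frac1\ell\sum_n\beta(x_n)\chi_{n,n+1}-D_1+O(H/\ell),\tag{S6}$$

where

$$\zeta(x,y)=\tfrac12y\gamma(y)\big[\sqrt\pi(1-x^2)\gamma(x)-1\big],\qquad\beta(t)=\tfrac{\sqrt\pi}2t^2\gamma(t)^2 .$$

Let $\Omega=\{0\le x\le y\}$. We have $\int_0^y(1-x^2)\gamma\,dx=y\gamma(y)$, $\int_0^\infty t^2\gamma\,dt=1$ and $\int_0^\infty t^2\gamma^2dt=1/(2\sqrt\pi)$. Consequently

$$\int_\Omega\zeta=-\tfrac14,\qquad\int_0^\infty\beta=\tfrac14.\tag{S7}$$

The cancellation of these two integrals is what selects $N_e=\sqrt\pi\,\ell$.

### C. Evolution of pair functions

Suppose that $\kappa$ is smooth on $\mathbb R^2$ and even in $x$. Suppose also that its derivatives of order at most two are rapid, and that its third derivatives are $\log\ell$ times a rapid function. Define

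$$\mathcal A\kappa=\nabla^2\kappa+\nabla\!\cdot(z\kappa),\quad z=(x,y),\qquad \partial\kappa(t)=(\kappa_y-\kappa_x)(t,t).$$

We claim that

$$L_0Q[\kappa]=Q[\mathcal A\kappa]+\frac1\ell\sum_n\partial\kappa(x_n)\chi_{n,n+1}+O(\varepsilon H).\tag{S8}$$

*Divisions.* They contribute $m(\chi_{m-1,n-1}-\chi_{mn})+(n-m)(\chi_{m,n-1}-\chi_{mn})$ to $L_0\chi_{mn}$, with $\chi_{mm}=0$. Write $\kappa_{mn}=\kappa(x_m,x_n)$. The resulting coefficient of $\ell^{-2}\chi_{mn}$ in $L_0Q[\kappa]$ is

$$(m+1)\kappa_{m+1,n+1}+(n+1-m)\kappa_{m,n+1}-n\kappa_{mn}=2\kappa+x\kappa_x+y\kappa_y+\rho_n/\ell .$$

*Exchanges.* They act on the index $(m,n)$ as $\ell^2$ times the graph Laplacian of $\{0\le m<n<N\}$. This operator is symmetric, so it can be transferred to $\kappa$. The full five-point stencil gives $\nabla^2\kappa+\varepsilon\rho_n$.

At $m=0$ the missing neighbour would contribute zero, since $x_{-1}=-x_0$ and $\kappa$ is even. At $n=m+1$ the two missing neighbours produce the correction

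$$-\ell^2(\kappa_{mm}+\kappa_{nn}-2\kappa_{mn})=\ell\,\partial\kappa(x_m)+\rho_m .$$

Bounding all errors by (S5) proves (S8).

### D. Construction of the corrector

We need $\mathcal A\kappa\approx\zeta$ on $\Omega$ and $\partial\kappa=\beta$. Start with

$$\kappa_0=\tfrac{\sqrt\pi}8\,y(y^2-x^2)\gamma(x)\gamma(y),$$

which is even in $x$ and has $\partial\kappa_0=\beta$. The field $z$ is tangent to both sides of $\Omega$, so the divergence theorem gives $\int_\Omega\mathcal A\kappa_0=-\int_0^\infty\beta$. By (S7), $\zeta_1=\zeta-\mathcal A\kappa_0$ has zero integral on $\Omega$.

Extend $\zeta_1$ to $\mathbb R^2$ by reflection in the axes and diagonals. The extension is Lipschitz and has zero integral. Both it and its gradient are rapid. Let $\mathcal G_t$ be the centred Gaussian density with covariance $(1-e^{-2t})I$, and set

$$e^{t\mathcal A}\zeta_1(z)=\int\mathcal G_t(z-e^{-t}z')\,\zeta_1(z')\,dz',\qquad \kappa_1=-\int_{\ell^{-2}}^\infty e^{t\mathcal A}\zeta_1\,dt .$$

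For $t\le1$, the function $e^{t\mathcal A}\zeta_1$ is the convolution of $\mathcal G_t$ with $e^{2t}\zeta_1(e^t\,\cdot)$, and is rapid. Placing one derivative on $\zeta_1$ and the others on $\mathcal G_t$ gives

$$|\nabla^je^{t\mathcal A}\zeta_1|\le C_at^{-(j-1)/2}e^{-a|z|}\quad(j=1,2,3),\qquad|e^{t\mathcal A}\zeta_1-\zeta_1|\le C_a\sqrt t\,e^{-a|z|}.$$

For $t\ge1$, the zero integral lets us subtract $\mathcal G_t(z)$ from the integration kernel. The mean value theorem then gives $|\nabla^je^{t\mathcal A}\zeta_1|\le C_ae^{-t}e^{-a|z|}$ for $0\le j\le3$.

Integrating over $t$ shows that $\kappa_1$ has the regularity required in section 2C. Furthermore $\mathcal A\kappa_1=e^{\ell^{-2}\mathcal A}\zeta_1$, which differs from $\zeta_1$ by $1/\ell$ times a rapid function. By reflection symmetry, $\kappa_1$ is even in $x$ and $\partial\kappa_1=0$. We take $\kappa=\kappa_0+\kappa_1$.

It remains to produce the term $-D_1$ in (S6). The even function $f=(1-x^2)\gamma$ satisfies $f''+(xf)'=-2f$. Put $v_n=f(x_n)/(4\ell)-c_0p_n$, with $c_0=O(1)$ chosen so that $\sum v_n=0$. Taylor expansion of (S2), together with (S4) and $Ap=0$, gives

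$$L_0\langle v,\eta\rangle+D_1=\langle e,\eta\rangle,\qquad e_n=\rho_n/\ell^2 .$$

The left side vanishes at $\eta\equiv1$. Hence $\langle e,\eta\rangle=-\langle e,1-\eta\rangle$, and this quantity is $O(H/\ell)$.

By (S6) and (S8), the function $g=Q[\kappa]+\langle v,\eta\rangle$ therefore satisfies

$$L_0g=\tfrac12N_e\Gamma(M)-D+O(\varepsilon H),\qquad|g|\le C\min(W,\bar W).\tag{S9}$$

### E. Absorbing the error

For the weights $w$, Eq. (S2) has $j_n=(n-\ell/\omega)w_n$. Thus $(Aw)_n/w_n$ equals $\omega+\omega^{-1}-n/\ell$ in the interior, $\omega-\ell$ at the base, and $\ell/\omega-N+1$ at the top. In all three cases

$$(Aw)_n\le4w_n-h_n/2.\tag{S10}$$

Let $b=W\bar W$. Since $L_0b=\bar WL_0W+WL_0\bar W-\Gamma(W)$,

$$L_0b\le\sum_{m,n}\eta_m(1-\eta_n)\Big[8w_mw_n-\tfrac12(h_mw_n+w_mh_n)\Big].$$

Put $n_*=\lceil32\ell\rceil$. If $\max(m,n)\ge n_*$, then $8w_mw_n\le\frac14(h_mw_n+w_mh_n)$. Let $K_1$ and $K_0$ count the mutant and wild-type cells below $n_*$. As $\max(W,\bar W)\ge\frac14$, we get

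$$L_0b\le-\tfrac14(U\bar W+W\bar U)+8\ell^{-2}K_0K_1\le-\tfrac1{16}H+C\ell^{-1}\min(K_0,K_1).$$

By (S4), $\sum_{n\ge n_*}q_n=p_{n_*}\ge c/\ell$. One of the two types carries at least half of this weight. For fixed $i$, all nonzero terms of $\Delta_iM$ in (S1) have the same sign. Every cell $i<n_*$ of the other type therefore has $|\Delta_iM|\ge c/(2\ell)$.

It follows that $\Gamma(M)\ge c'\ell^{-2}\min(K_0,K_1)$. Hence, for an absolute constant $C_1$,

$$L_0b-C_1\ell\,\Gamma(M)\le-H/16.\tag{S11}$$

### F. Size of the jumps

For each $f\in\{M,g,b\}$ we claim

$$|\Delta_{n,n+1}f|\le\frac C\ell w_n\chi_{n,n+1},\qquad|\Delta_if|\le\frac C\ell,\qquad\sum_i|\Delta_if|\le CH.\tag{S12}$$

The linear functions $M$, $W$ and $\langle v,\eta\rangle$ have coefficient differences bounded by $Cd_n$. This gives the first bound, and (S1) gives the second. For the third, note that

$$\sum_{i<n}d_n(\eta_i+\eta_n)=\sum_n(w_{n+1}+nd_n)\eta_n\le U,$$

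and likewise with $1-\eta$ and $\bar U$. The bounds pass to $b$, which is a Lipschitz function of $W$.

For $Q[\kappa]$, an exchange at $(n,n+1)$ changes the weight of each pair formed with a third cell $m$ by $\ell^{-3}\rho_m\rho_n$. Summing over $m$ gives the first bound. A division moves each old cell by at most one site, and adds a cell of type $\eta_i$. Thus

$$|\Delta_iQ[\kappa]|\le\ell^{-3}\sum_{m<n,\ n>i}|\rho_n|\chi_{mn}+\ell^{-2}\sum_m|\rho_i\rho_m|\chi_{im}.$$

This is $O(1/\ell)$, and its sum over $i$ is $O(H)$ by (S5). The claim follows.

In particular, $|L_1f|\le CH$ and $\Gamma(f)\le CH/\ell$ for all three functions.

### G. Proof of Result 2

For $|\sigma|\le|s|$, set

$$G=M+sg+\sigma b,\qquad\theta=sN_e+2C_1\sigma\ell .$$

Then $G$ equals $0$ and $1$ at the two absorbing states, and $|G-M|\le C|s|W$. By (S12), every jump of $\theta G$ is $O(|s|)$, and

$$LG=sD+sL_0g+\sigma L_0b+O(s^2H),\qquad\Gamma_s(G)=\Gamma(M)+O(|s|H/\ell).$$

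For all real $z$ we have $\Psi_\theta'(z)>0$ and $\Psi_\theta(z+\Delta)-\Psi_\theta(z)=\Psi_\theta'(z)(1-e^{-\theta\Delta})/\theta$. Expanding the exponential and using (S9),

$$\frac{L\Psi_\theta(G)}{\Psi'_\theta(G)}=LG-\frac\theta2\Gamma_s(G)\big(1+O(|s|)\big)=\sigma\big[L_0b-C_1\ell\,\Gamma(M)\big]+\mathcal E .$$

Here $|\mathcal E|\le C_2|s|\delta H$, with $C_2$ independent of $\sigma$.

Choose $\sigma=\pm16C_2|s|\delta$, which is allowed once $16C_2\delta_0\le1$. By (S11), $L\Psi_\theta(G)\le0$ for the plus sign, and $L\Psi_\theta(G)\ge0$ for the minus sign. The comparison principle of section 1A now gives (5).

For a single mutant, $M=p_n\le Cw_n$ and $W=w_n\le1/\ell$. Put $\psi(\theta)=\theta/(1-e^{-\theta})$. For bounded $\theta z$ we have $\Psi_\theta(z)=\psi(\theta)z(1+O(|\theta z|))$. Hence, for every $n$,

$$\psi(\theta_-)(p_n-C|s|w_n)\le P_n(s)\le\psi(\theta_+)(p_n+C|s|w_n).\tag{S13}$$

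The derivative $(\log\psi)'=1/\theta-1/(e^\theta-1)$ lies in $(0,1)$, and is below $1/\theta$ for $\theta>0$. Also $w_n\le C_Xp_n$ for $n\le X\ell$. These facts give (6).

Finally, (S3) and (S13), applied at a small fixed negative selection coefficient, give $P_n(s)\le e^{-c(s)\ell}$ for every fixed $s\in(-1,0)$.

## 3. Survival with a finite advantage

Constants may now depend on $s$. Those used to prove (8) are uniform on compact subsets of $(0,\infty)$.

### A. The limiting profile

Equations of type (7) also describe self-similar solutions of the heat equation with absorption [18]. We derive the properties that we need.

Substitution shows that $u_-=(s/r)e^{-x^2/2}$ is a subsolution of (7). The constant $1$ is a solution, and $e^{r-x^2/4}$ is a supersolution for $x\ge2\sqrt r$. Hence $u_+=\min(1,e^{r-x^2/4})\ge u_-$ is a weak supersolution.

On a bounded interval, an ordered sub- and supersolution enclose a solution with any intermediate boundary data [19]. Apply this on $[0,X]$, with $u'(0)=0$ and $u(X)=u_-(X)$. Letting $X\to\infty$ and using the Arzelà–Ascoli theorem gives a solution with $u_-\le u\le u_+$.

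Since $(e^{x^2/2}u')'=-re^{x^2/2}u(1-u)$, this solution is nonincreasing and $|u'|\le Cxe^{-x^2/4}$. By (7), its even extension is smooth with rapid derivatives.

The function $y=1-u$ solves the linear equation $y''+xy'=ruy$, with $y'(0)=0$ and $y(2\sqrt{r+1})\ge1-1/e$. Gronwall's inequality then gives $1-u(0)\ge c>0$.

### B. Established and vanishing clones

Let $Y=\ell W$ and $\Lambda=10+2s$. Let $K$ count the mutants at positions $n<\Lambda\ell$. From (S1) we have $L_1W\le W$, so (S10) gives

$$LY\le\sum_n\Big(4+s-\frac n{2\ell}\Big)\omega^n\eta_n\le-Y+(5+s)K.\tag{S14}$$

We claim that

$$1-e^{-cK}\le\phi_s(\eta)\le CY.\tag{S15}$$

For the upper bound, $Y$ is a supermartingale until $K\ge1$. Fixation requires this time to be reached, and at that time $Y\ge e^{-2\Lambda}$. Optional stopping gives $\phi_s\le e^{2\Lambda}Y$.

For the lower bound, use (S3) to turn all mutants at $n\ge\Lambda\ell$ into wild-type cells, and to lower $s$ to a small constant $s_0>0$. Choose $s_0$ so that Result 2 applies, with $\theta_-\ge s_0N_e/2$ and $Cs_0w_n\le p_n/2$ for $n<\Lambda\ell$. Then $\phi_s\ge1-e^{-s_0N_eM/4}$, where $M\ge cK/\ell$ for the reduced configuration. This proves (S15).

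Established clones therefore do fix, despite the additional flow that they create.

### C. An approximate martingale

Let $\nu=-\log(1-u)$, $\nu_n=\nu(x_n)$ for $n<N$, and $F=e^{-\langle\nu,\eta\rangle}$. Equation (7) becomes

$$\nu''-\nu'^2+x\nu'+ru=0.\tag{S16}$$

Write $Z$ for the number of mutants. We compute $LF/F$ one type of event at a time.

For exchanges, expand to second order and use $\chi_{n,n+1}=\eta_n+\eta_{n+1}-2\eta_n\eta_{n+1}$. Their contribution is

$$-\sum_n\eta_n(\nu''-\nu'^2)(x_n)-\sum_n\nu'(x_n)^2\eta_n\eta_{n+1}+O(Z/\ell).$$

For divisions, (S1) gives $\Delta_i\langle\nu,\eta\rangle=\eta_i\nu_{i+1}-a_i$, where $a_i=\sum_{n>i}(\nu_n-\nu_{n+1})\eta_n$. We have

$$0\le a_i\le C\min(1,Z/\ell),\qquad \sum_ia_i=-\sum_n\eta_nx_n\nu'(x_n)+O(Z/\ell).$$

Wild-type divisions thus contribute $-\sum_n\eta_nx_n\nu'(x_n)+O(Z^2/\ell)$. Mutant divisions contribute $-r\sum_n\eta_nu(x_n)+O(Z^2/\ell)$.

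The terms linear in $\eta$ cancel by (S16). Since $F\le1$ and $\nu'^2\le Cxe^{-x^2/4}$,

$$|LF|\le C\big(\Pi+Z^2/\ell\big),\qquad\Pi=\sum_n4x_ne^{-x_n^2/4}\eta_n\eta_{n+1}.$$

To show that adjacent mutants are rare, take

$$\kappa_*=(y^2-x^2)e^{-y^2/4},\qquad\Phi=\sum_{m<n}\kappa_*(x_m,x_n)\eta_m\eta_n=O(Z^2).$$

Near $\Omega$, the kernel $\kappa_*$ has rapid derivatives, and $\partial\kappa_*(t)=4te^{-t^2/4}$. Exchanges act on $\eta_m\eta_n$ by the same graph Laplacian as in section 2C. They therefore contribute $\ell\Pi+O(Z^2)$ to $L\Phi$.

A mutant pair $m<n$ is moved by the divisions of $n$ cells, each of which changes its weight by $\rho_n/\ell$. Each of the $Z$ possible mutant divisions creates at most $Z$ new pairs. Divisions thus contribute $O(Z^2)$, and

$$L\Phi=\ell\,\Pi+O(Z^2).$$

The process $Z_t$ is dominated by a Yule process of rate $r$. For bounded $Z_0$, its second moment is bounded on $[0,T]$, uniformly in $\ell$. Dynkin's formula for $\Phi$ gives $\mathbb E\int_0^T\Pi\,dt\le C_T/\ell$, and hence

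$$\mathbb E\int_0^T|LF|\,dt\le C_T/\ell.\tag{S17}$$

### D. Proof of Result 3

The bounds on $u$ give $e^{-CY}\le F\le e^{-cK}$. Fix a large $B$, and let $\tau$ be the first time at which $K\ge B$ or $Y\le1/B$. By (S15), $|\phi_s-(1-F)|\le C/B$ at time $\tau$. Since $\phi_s(\eta_t)$ is a martingale, (S17) yields

$$|\phi_s(\eta)-1+F(\eta)|\le C/B+\mathbb P(\tau>T)+C_T/\ell.\tag{S18}$$

It remains to control $\tau$. If $K\ge1$, some mutant at $i<\Lambda\ell$ divides at rate $r$, which multiplies $F$ by $1-u(x_i)+O(Z/\ell)$. Thus

$$\Gamma_s(F)\ge cF^2\mathbf 1\{K\ge1\}-CZ/\ell .$$

Dynkin's formula for $F^2\le1$, together with (S17), gives

$$\mathbb E\int_0^TF^2\mathbf 1\{K\ge1\}\,dt\le C(1+C_T/\ell).\tag{S19}$$

Let $I=\mathbb E\int_0^{\tau\wedge T}Y\,dt$. Before $\tau$ we have $K<B$, so (S14) implies

$$I\le Y_0+(5+s)B\;\mathbb E\int_0^{\tau\wedge T}\mathbf 1\{K\ge1\}\,dt .$$

Put $B'=2(5+s)B$. Separating the cases $Y>B'$ and $Y\le B'$ gives

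$$\mathbf 1\{K\ge1\}\le Y/B'+e^{2CB'}F^2\mathbf 1\{K\ge1\}.$$

The first term contributes $I/2$, and the second is controlled by (S19). As $Y_0\le Z_0$, we obtain $I\le C_B(1+C_T/\ell)$.

Before $\tau$ we also have $Y>1/B$, so $\mathbb P(\tau>T)\le BI/T$. In (S18), let $\ell\to\infty$, then $T\to\infty$, then $B\to\infty$. This proves (8).

The same argument applies to any solution of (7) with $0<u<1$ and $u=O(e^{-x^2/4})$. Every such solution is therefore the limit of the same fixation probabilities, which proves uniqueness.

## 4. Uniform survival law and stem cell numbers

### A. Shape of the profile

*Small advantage.* For small $s\ge0$, (S13) reads

$$P_n(s)=\psi(sN_e)\big(p_n+O(\delta w_n)\big).\tag{S20}$$

Let $\ell\to\infty$ at fixed $s>0$, and use (8) and (S4). This gives the first line of (10).

*Large distance.* The bounded positive function $\tilde u=e^{x^2/4}u_s$ solves

$$\tilde u''=(V+ru_s)\,\tilde u,\qquad V=x^2/4+1/2-r.\tag{S21}$$

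Both $V^{-1/4}(V^{-1/4})''$ and $u_sV^{-1/2}$ are integrable at infinity. Under these conditions, the Liouville–Green theorem [20] provides two solutions asymptotic to $V^{-1/4}\exp\{\pm\int^x\sqrt V\}$. Boundedness selects the decaying one, so $\tilde u\sim a_sx^{r-1}e^{-x^2/4}$. This is the second line of (10).

*Large advantage.* Integrating (7) over $(0,\infty)$ gives

$$s\int u_s=r\int u_s^2,\qquad\text{so that}\qquad\int u_s(1-u_s)=\frac1r\int u_s\le\frac C{\sqrt r}.\tag{S22}$$

The last bound follows from $u_s\le u_+$, which also settles the case $\xi>2$ in (10).

For $\xi<2$, choose $\xi<\xi_1<\xi_2<2$ and $0<\alpha<1-\xi_2^2/4$. Suppose that $u_s(\xi_1\sqrt r)\le\alpha$. For large $r$, the coefficient in (S21) is then at most $-cr$ throughout $[\xi_1\sqrt r,\xi_2\sqrt r]$. Sturm comparison forces $\tilde u$ to vanish in this interval, which is impossible.

Hence $u_s>\alpha$ on $[0,\xi_1\sqrt r]$, and (S22) shows that the integral of $1-u_s$ over this interval tends to zero. Since $u_s$ is nonincreasing, $u_s(\xi\sqrt r)\to1$. This completes (10). Together with $u_s\le u_+$, it also gives $\int u_s\sim2\sqrt r$.

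### B. Proof of Result 4

Fix a small $s_1$ and a large $s_2$. Consider the ratio of $P_n(s)$ to $u_s(x_n)/(1-e^{-sN_e})$, for $n\le X\ell$.

- For $s\le s_1$, the ratio is $1+O(s_1+\varepsilon)$, by (6), (S4) and the first line of (10).
- For $s_1\le s\le s_2$, it tends to one uniformly, by (8) and $u_s\ge u_-$.
- For $s\ge s_2$, (S3) gives $P_n(s_2)\le P_n(s)\le1$. In the limit this also gives $u_{s_2}\le u_s\le1$. The ratio is thus $1+O(1-u_{s_2}(X+1))+o(1)$.

Let $\ell\to\infty$, and then $s_1\to0$ and $s_2\to\infty$. By (10), $u_{s_2}(X+1)\to1$, and (9) follows.

### C. Number of functional stem cells

By (S4), $\sum_np_n^2=(1+O(1/\ell))/N_e$. With (S20), this gives $N_s=N_e(1+O(\delta))$ for small $s\ge0$.

For fixed $s>0$, (S15) gives $P_n\le Ce^{-n/\ell}$. Dominated convergence in (8) then yields

$$\ell^{-1}\sum_n P_n\to\int u_s,\qquad \ell^{-1}\sum_n P_n^2\to\int u_s^2 .$$

The identity in (S22) now gives the limit in (11) and the relation $\sum_nP_n\sim N_ss/(1+s)$. The two asymptotic forms in (11) follow from section 4A.

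## References

1. C. Lopez-Garcia, A. M. Klein, B. D. Simons and D. J. Winton, *Science* **330**, 822 (2010).
2. L. Ritsma *et al.*, *Nature* **507**, 362 (2014).
3. B. Corominas-Murtra *et al.*, *Proc. Natl. Acad. Sci. USA* **117**, 16969 (2020); arXiv:2002.04915.
4. M. Azkanaz *et al.*, *Nature* **607**, 548 (2022).
5. L. Vermeulen *et al.*, *Science* **342**, 995 (2013).
6. M. A. Nowak, F. Michor and Y. Iwasa, *Proc. Natl. Acad. Sci. USA* **100**, 14966 (2003).
7. A. Koldaeva, H.-F. Tsai, A. Q. Shen and S. Pigolotti, arXiv:2104.04161.
8. G. R. Mirams, A. G. Fletcher, P. K. Maini and H. M. Byrne, *J. Theor. Biol.* **312**, 143 (2012).
9. A. McAvoy and B. Allen, arXiv:1908.03827.
10. M. Kimura, *Genetics* **47**, 713 (1962).
11. V. Sood, T. Antal and S. Redner, arXiv:0712.4288.
12. Y.-T. Chen, arXiv:1702.08346. For the neutral case, see Y.-T. Chen, J. Choi and J. T. Cox, arXiv:1311.5786.
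13. O. M. Ghosh and B. H. Good, *Proc. Natl. Acad. Sci. USA* **119**, e2114931119 (2022).
14. A. Alexandre, C. Loverdo and A.-F. Bitbol, arXiv:2611.00134.
15. W. Maciejewski, *J. Theor. Biol.* **340**, 285 (2014); B. Allen *et al.*, *PLoS Comput. Biol.* **11**, e1004108 (2015).
16. D. B. Wilson, *Ann. Appl. Probab.* **14**, 274 (2004).
17. L. C. Evans, *Proc. R. Soc. Edinburgh A* **111**, 359 (1989).
18. H. Brezis, L. A. Peletier and D. Terman, *Arch. Ration. Mech. Anal.* **95**, 185 (1986); M. Escobedo and O. Kavian, *Nonlinear Anal.* **11**, 1103 (1987).
19. C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (Elsevier, 2006).
20. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6.
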